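\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Ab}{\mathcal A}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ancient mean curvature flows]{Ancient solutions to mean curvature flow beyond isoparametric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Terng proved that the mean curvature flow of an isoparametric submanifold of a sphere is ancient and has a minimal backward limit. We extend this to all leaves of singular Riemannian foliations with compact leaves and basic mean curvature on compact analytic manifolds. We also decide their two rigidity conjectures for immersed hypersurfaces in spheres. The first is true for $g=2$ and false for $g=3,4,6$. The second is false. The counterexamples to the first come from minimal tori in $S^3$ with prescribed first Jacobi eigenvalue.
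\end{abstract}

\maketitle

\section{Introduction}

A family of immersions $f(t,\cdot):M\to X$ into a Riemannian manifold is a \emph{mean curvature flow} (MCF) if $\p f/\p t$ is the mean curvature vector. It is \emph{ancient} if it is defined for all $t\le 0$. Throughout, $M$ is closed and connected, $A$ is the shape operator and $H$ is the mean curvature.

Liu and Terng \cite[Theorem 1.1]{LT} proved that the MCF of an isoparametric submanifold of a sphere is ancient, and that it converges to the unique parallel minimal isoparametric submanifold as $t\to-\infty$. Liu and Radeschi \cite{LR} extended this to regular leaves of isoparametric foliations of simply connected manifolds, assuming that the leaf space is compact and that the ambient Ricci curvature exceeds that of the sections. This covers polar foliations of compact simply connected symmetric spaces. For equifocal hypersurfaces the asymptotics were worked out in \cite{BK}. All these results use sections, that is, totally geodesic submanifolds meeting the leaves orthogonally.

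Our first theorem needs no sections. A singular Riemannian foliation has \emph{basic mean curvature} if the mean curvature vector of its regular leaves projects to the local leaf spaces. This is necessary if the regular leaves are to flow through leaves. It holds for the orbits of any isometric action, and for every singular Riemannian foliation of a round sphere (see \cite{AR}). The forward flow of such foliations was described by Alexandrino and Radeschi \cite{AR}, after work of Pacini \cite{Pa} on orbits.

\begin{thm}\label{main}
Let $\F$ be a singular Riemannian foliation with compact leaves and basic mean curvature on a complete manifold $X$. Let $L$ be any leaf, regular or singular, and $f(t,\cdot)$ the MCF with initial data $L$.
\begin{enumerate}
\item If the sectional curvature of $X$ is bounded below, then $f$ is ancient, and each $f(t,\cdot)$ is a diffeomorphism onto a leaf.
\item If $X$ is compact, then the volumes and shape operators of $f(t,\cdot)$ are uniformly bounded for $t\le0$. Every limit point of $f(t,x)$ as $t\to-\infty$ lies on a minimal leaf of the same dimension as $L$.
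\item If $X$ is compact with real analytic metric, then $f(t,\cdot)$ converges in $C^\infty$, as $t\to-\infty$, to a covering map from $L$ onto a minimal leaf.
\end{enumerate}
\end{thm}

In particular, (3) applies to every leaf of every closed singular Riemannian foliation of a sphere. The curvature bound in (1) and the analyticity in (3) cannot be dropped, and the minimal leaf need not be unique (Remark \ref{sharp}).

For hypersurfaces in spheres we can dispense with the foliation too. Consider ancient solutions $f(t,\cdot):M^n\to S^{n+1}$, $n\geq2$, with $H$ nowhere zero and
\begin{equation}\label{ratio}
c_2e^{-2\mu t}\le \frac{|A|^2}{H^2}\le c_1e^{-2\mu t}\qquad\text{for } t\le t_0,
\end{equation}
where $c_1,c_2>0$. A non-stationary isoparametric flow with $g\ge2$ distinct principal curvatures satisfies \eqref{ratio} with $\mu=gn$ \cite[Corollary 4.15]{LT}. For a two-sided minimal immersion $h:M\to S^{n+1}$, let $\Lambda(h)$ be the largest eigenvalue of the Jacobi operator $J=\Delta+|A|^2+n$.

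\begin{thm}\label{class}
Let $n\ge2$ and $\mu>n$.
\begin{enumerate}
\item An ancient solution satisfying \eqref{ratio} converges in $C^\infty$, as $t\to-\infty$, to a two-sided minimal immersion $h$ with nowhere vanishing shape operator and $\Lambda(h)=\mu$.
\item Conversely, for each such $h$ and each of its two sides, there is an ancient solution which satisfies \eqref{ratio} and converges to $h$ from that side. It is unique up to time translation and reparametrization.
\end{enumerate}
\end{thm}

No bound on curvature or area is assumed in (1), and deriving these bounds is the main step. Ancient flows near a given minimal submanifold were constructed and classified by Choi and Mantoulidis \cite{CM}; see also \cite{Ma}. Part (2) follows the same lines.

Motivated by the rigidity of shrinking spherical caps \cite{HS}, Liu and Terng conjectured that an ancient solution is isoparametric with $g\in\{2,3,4,6\}$ distinct principal curvatures under either of the following conditions:
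\begin{enumerate}
\item[(I)] \cite[Conjecture 4.16]{LT} Inequality \eqref{ratio} holds with $\mu=gn$.
\item[(II)] \cite[Conjecture 4.18]{LT} For some $0<\epsilon<1$, the function $\phi=|A|^2-H^2/n$ satisfies either $(g-1)n\le\phi\le(g-1+\epsilon)n$ or $(g-1-\epsilon)n\le\phi\le(g-1)n$.
\end{enumerate}
Both conjectures were recently extended to symmetric spaces in \cite{BK}. We take hypersurfaces to be immersed, as in the discussion of Otsuki's examples in \cite[Remark 4.19]{LT}.

\begin{thm}\label{conj}
\begin{enumerate}
\item Conjecture {\rm(I)} is true for $g=2$ and all $n\ge2$: the solution is a covering of a flow of products $S^k(\cos\theta(t))\times S^{n-k}(\sin\theta(t))$.
\item Conjecture {\rm(I)} is false for $g=3,4,6$. In fact, for every real $\mu>4$ there is a non-isoparametric ancient flow of tori in $S^3$ satisfying \eqref{ratio}.
\item Conjecture {\rm(II)} is false. For every $\epsilon>0$ there is a non-isoparametric ancient flow of tori in $S^3$ with $2\le\phi\le2(1+\epsilon)$ for all $t\le0$.
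\end{enumerate}
\end{thm}

Part (2) rests on Theorem \ref{tori}, which says that every number greater than $4$ is $\Lambda(h)$ for some minimal torus $h$ in $S^3$.

Theorems \ref{main} and \ref{class} are proved in sections \ref{sec:fol} and \ref{sec:ratio}. The minimal tori are constructed in section \ref{sec:tori}, and section \ref{sec:conj} treats the two conjectures.

\section{Proof of Theorem \ref{main}}\label{sec:fol}

In this section $H$ is the mean curvature vector of the leaves. Let $n=\dim L$, and let $\Sigma$ be the union of the $n$-dimensional leaves. We use the following facts from \cite[Chapters 3 and 6]{Mo}.
\begin{enumerate}
\item[(i)] The distance to a leaf is constant on leaves. Regular points are dense, and the dimension of the leaves is lower semicontinuous.
\item[(ii)] In a thin tube around a leaf $L'$, every leaf projects onto $L'$. If $v,v'$ are short normal vectors of $L'$ and $\exp v$, $\exp v'$ lie on one leaf, then so do $\exp sv$, $\exp sv'$ for $0<s\le1$.
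\item[(iii)] The components of $\Sigma$ are submanifolds on which $\F$ is a regular Riemannian foliation. A leaf $L'\subset\Sigma$ has a finite holonomy group $\Gamma(L')$ and a neighborhood in $\Sigma$ of the form $(\tilde L'\times D)/\Gamma(L')$. Here $\tilde L'$ is the holonomy cover, $D$ is a disc, and the leaves are the images of the sets $\tilde L'\times\{v\}$.
\end{enumerate}

The next lemma is stated in the introduction of \cite{AR}. We supply a proof.

\begin{lem}
On $\Sigma$, the field $H$ is tangent to $\Sigma$ and basic.
\end{lem}

\begin{proof}
Let $L'\subset\Sigma$ be a leaf and $\rho=\frac12\dist(\cdot,L')^2$ on a thin tube. On the regular part, $\Delta_X\rho$ is the Laplacian of $\rho$ on the local leaf space minus $\langle H,\nabla\rho\rangle$. It is therefore constant on regular leaves, and by density on all leaves. For $v$ normal to $L'$,
\[
\Delta_X\rho(\exp sv)=\operatorname{codim}L'-s\langle H,v\rangle+O(s^2).
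\]
By (i) and (ii), both $|v|$ and $\langle H,v\rangle$ depend only on the leaf through $\exp v$. Maximizing over $v$ of fixed length shows that $|H|$ is constant on $L'$. The equality case of the Cauchy--Schwarz inequality then shows that $\{\exp(sH(x))\mid x\in L'\}$ is a leaf for all small $s$. This leaf has dimension $n$, and the lemma follows.
\end{proof}

Thus the MCF of $L$ is the flow of the smooth vector field $H$ on $\Sigma$, and it carries leaves diffeomorphically to leaves. Let $x(t)$ be an integral curve with $x(0)\in L$. For a smooth function $\rho$ and a leaf $N$ we have
\begin{equation}\label{lap}
\Delta_N\rho=\tr_{TN}\Hess\rho+\langle\nabla\rho,H\rangle .
\end{equation}

Let $L'$ be a leaf with $\dim L'<n$, and $\rho=\frac12\dist(\cdot,L')^2$. Along $L'$, $\Hess\rho$ is the projection onto the normal space, so its trace over any $n$-plane is at least $1$. In a tube of some radius $r(L')$ this trace is at least $\frac12$. As $\rho$ is constant on leaves, \eqref{lap} gives $\frac{d}{dt}\rho(x(t))\le-\frac12$ in the tube (compare \cite[Section 3]{AR}). Hence
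\begin{equation}\label{away}
\dist(x(t),L')\ge\min\{r(L'),\dist(L,L')\}>0\qquad\text{for }t\le0.
\end{equation}

Now suppose that $d=\dist(\cdot,L)$ exceeds $1$ at a point $x\in\Sigma$. Take $y$ at distance $1$ from $x$ on a shortest geodesic from $L$ to $x$, and put $\rho=d(y)+\dist(y,\cdot)$. Then $\rho$ is smooth near $x$, and $\rho\ge d$ with equality at $x$. The lower curvature bound gives $\Hess\rho\le C$ at $x$. The restriction of $\rho$ to the leaf through $x$ has a minimum at $x$, so $-\langle\nabla\rho,H\rangle\le nC$ by \eqref{lap}. Therefore $d(x(t))\le1+nC|t|$ for $t\le0$. Together with \eqref{away} and (i), this keeps $x(t)$ in a compact subset of $\Sigma$ on bounded intervals of negative time. This proves (1).

If $X$ is compact, then by \eqref{away} the whole backward flow stays in a compact subset of $\Sigma$, where the shape operators of the leaves are bounded. Define $\V$ on $\Sigma$ by $\V|_{N}=|\Gamma(N)|\Vol(N)$ for each leaf $N$. In the model (iii), $\V$ is the volume of the immersion $\tilde L'\times\{v\}\to X$. So $\V$ is smooth and positive. Since $H$ is basic, the first variation formula gives
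\[
H=-\nabla^\Sigma\log\V ,
\]
as in the homogeneous case \cite{Pa}. Thus $x(t)$ is a gradient trajectory which stays in a compact set, and its limit points are zeros of $H$. This proves (2).

Assume that the metric is analytic, and let $x_\infty$ be a limit point, lying on a leaf $L'$. Simon's inequality \cite[Theorem 3]{Si} provides $\theta\in(0,\frac12]$ such that
\[
|\Vol(N)-\Vol(\tilde L')|^{1-\theta}\le C\|H_N\|_{L^2}
\]
for all $C^{2,\alpha}$-small normal graphs $N$ over the minimal immersion $\tilde L'\to X$. Apply this to $N=\tilde L'\times\{v\}$, on which $|H|$ is constant. The nondecreasing function $e(t)=\V(x_\infty)-\V(x(t))\geq 0$ then satisfies $(e^\theta)'\ge c|H|$ while $x(t)$ is near $x_\infty$, unless the flow is stationary. Since $e(t)\to0$ as $t\to-\infty$, the curve cannot cross a fixed annulus around $x_\infty$ at very negative times. Hence $x(t)\to x_\infty$ and $\int_{-\infty}^0|H|\,dt<\infty$.

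Finally, let $W$ be a vector field tangent to the leaves in $\Sigma$. Then $[W,H]$ is also tangent to the leaves, so $\nabla_WH=(\nabla_HW)^\perp-A_HW$ is linear in $H$ with smooth coefficients. Iterating, we get $|\nabla^kH|\le C_k|H|$ along the leaves of the flow. So $f(t,\cdot)$ converges in $C^\infty$ to an immersion $L\to L'$, which must be a covering. This proves (3). \qed

\begin{rem}\label{sharp}
The circle fibers of a warped product $B\times_{e^w}S^1$ move by the gradient flow of $-w$. For $B=\R$ and $w=r^3$, the backward flow can escape in finite time. For $B=S^2$ and a smooth $w$ having a gradient line without a limit, it does not converge. For the action $(z_1,z_2)\mapsto(e^{is}z_1,e^{2is}z_2)$ on $S^3$, both coordinate circles are minimal, and all other orbits converge backward to a double cover of $\{z_1=0\}$.
\end{rem}

\section{Norm of shape operators and proof of Theorem \ref{class}}\label{sec:ratio}

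From now on $H$ is the scalar mean curvature of a hypersurface, and the mean curvature vector is $H\nu$.

\begin{lem}\label{codazzi}
There is $\epsilon_n\in(0,\frac12]$ such that, wherever $|H|\le\epsilon_n|A|$, every covector $\xi$ satisfies $|\nabla A-\xi\otimes A|^2\ge\frac1{4n}|\xi|^2|A|^2$.
\end{lem}

\begin{proof}
By the Codazzi equation, the part of $\nabla A-\xi\otimes A$ which is skew in the first two indices has squared norm $\frac12(|\xi|^2|A|^2-|A\xi|^2)$. If $H=0$, each principal curvature satisfies $\kappa^2\le(1-\frac1n)|A|^2$. So $\kappa^2\le(1-\frac1{2n})|A|^2$ when $\epsilon_n$ is small.
\end{proof}

The next proof uses Huisken's method of integral estimates (compare \cite{H,HS}). We work with averages, because no area bound is available at the outset.

\begin{prop}\label{bound}
Under \eqref{ratio} with $\mu>n$, both $|A|$ and the area are bounded as $t\to-\infty$.
\end{prop}

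\begin{proof}
Choose $\nu$ so that $H>0$, and take $t$ so negative that $H\le\epsilon_n|A|$. Put
\[
u=e^{-\mu t}H,\qquad \ell=\log H,\qquad w=\log\frac{|A|}u,\qquad E=\frac{|\nabla A-d\ell\otimes A|^2}{|A|^2}.
\]
By \eqref{ratio}, $w$ is bounded. By Lemma \ref{codazzi},
\begin{equation}\label{E}
|\nabla\ell|^2\le4nE,\qquad|\nabla A|^2\le C_n|A|^2E .
\end{equation}
The evolution equations \cite{H}
\begin{align*}
(\p_t-\Delta)H&=(|A|^2+n)H,\\
(\p_t-\Delta)|A|^2&=-2|\nabla A|^2+2|A|^4-2n|A|^2+4H^2
\end{align*}
give
\begin{align*}
(\p_t-\Delta)\log u&=|\nabla\ell|^2+|A|^2+n-\mu,\\
(\p_t-\Delta)w&=2\langle\nabla\ell,\nabla w\rangle+2|\nabla w|^2-E+\mu-2n+2H^2/|A|^2 .
\end{align*}
Let $q=n+1$ and $G=e^{pw}u^q$, with $p\ge32nq^2$. Then
\begin{align}
\frac{(\p_t-\Delta)G}{G}&\le-p(p-2)|\nabla w|^2+2pq|\nabla w||\nabla\ell|-pE+q|A|^2+p\mu\notag\\
&\le-\frac{p^2}2|\nabla w|^2-\frac p2E+q|A|^2+p\mu ,\label{G}
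\end{align}
where the second line uses $2pq|\nabla w||\nabla\ell|\le\frac14p^2|\nabla w|^2+16nq^2E$.

Simons' identity gives
\[
|A|^4=\langle A,\nabla^2H-\Delta A\rangle+H\tr A^3+n|A|^2-H^2,
\]
and $|H\tr A^3|\le\frac12|A|^4$. Multiply by $G/|A|^2$ and integrate by parts. Using \eqref{E} and $|\nabla\log G|\le p|\nabla w|+q|\nabla\ell|$, we obtain
\begin{align*}
\int G|A|^2&\le C_n\int G\big(E+p|\nabla w|\sqrt E+1\big)\\
&\le 2C_n\int G\big(p^{3/2}|\nabla w|^2+p^{1/2}E+1\big).
\end{align*}
Fix $p$ large, depending only on $n$. Since the area element decreases, \eqref{G} now yields
\[
\frac d{dt}\int G\le-\int G|A|^2+C\int G .
\]

Denote averages over $M$ by a bar, and put $y=\overline G$. The area $V$ satisfies $V'=-\overline{H^2}\,V$, so
\[
y'\le-\overline{G|A|^2}+Cy+\overline{H^2}\,y .
\]
As $w$ is bounded, $G$ is comparable to $|A|^q$. By \eqref{ratio} and H\"older's inequality,
\[
\overline{H^2}\,y\le Ce^{2\mu t}\,\overline{|A|^2}\;\overline{|A|^q}\le Ce^{2\mu t}\,\overline{G|A|^2}.
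\]
So for very negative $t$ we have $y'\le-c\,y^{1+2/q}+Cy$. If $c\,y^{2/q}>C$ at some such time, then $y$ blows up at a finite earlier time. Hence $y$ is bounded, and $\overline{H^2}\le Ce^{2\mu t}$. It follows that $V$ is bounded, and so is $\int|A|^{n+1}$.

Suppose that $|A|$ is unbounded. Then there are points $(x_k,t_k)$ with $Q_k=|A|(x_k,t_k)\to\infty$ and $|A|\le2Q_k$ on $M\times[t_k-Q_k^{-2},t_k]$. To find them, start at a point where $|A|\geq k$ and move to a point violating this bound whenever there is one. The time steps are summable, so the process stops. Interior estimates give $|\nabla A|\le CQ_k^2$ at time $t_k$. Thus $|A|\ge Q_k/2$ on a set of area at least $cQ_k^{-n}$, and $\int|A|^{n+1}\ge cQ_k$. This is a contradiction.
\end{proof}

The following lemma is a standard unstable manifold construction (see \cite{CM,Ma}).

\begin{lem}\label{exist}
Let $h:M^n\to S^{n+1}$, $n\ge1$, be a two-sided minimal immersion, and let $J\varphi=\mu\varphi$ with $2\mu>\Lambda(h)$. Then for $t\ll0$ there is an MCF of normal graphs over $h$ with height $v=e^{\mu t}\varphi+O(e^{2\mu t})$ in $C^{2}$, and with $H=\mu e^{\mu t}\varphi+O(e^{2\mu t})$.
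\end{lem}

\begin{proof}
Up to tangential diffeomorphisms, the MCF of graphs is $v_t=Jv+Q(v)$, where $Q$ vanishes to second order at $0$. Use the parabolic H\"older norms on $M\times[t-1,t]$, weighted by $e^{-2\mu t}$, and take the supremum over $t\le t_1$. We have $\|e^{sJ}\|_{C^0\to C^0}\le Ce^{\Lambda s}$ and $2\mu>\Lambda$. So by the Schauder estimates, $F\mapsto\int_{-\infty}^te^{(t-s)J}F(s)\,ds$ is a right inverse of $\p_t-J$ which is bounded from $C^\alpha$ to $C^{2,\alpha}$, uniformly in $t_1$. For $t_1\ll0$, the map $w\mapsto(\p_t-J)^{-1}Q(e^{\mu t}\varphi+w)$ is a contraction of a fixed large ball. Its fixed point gives $v=e^{\mu t}\varphi+w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(1) By Proposition \ref{bound} and interior estimates, all derivatives of $A$ are bounded. By \eqref{ratio}, $H\le Ce^{\mu t}$. The linear equation for $H$ then gives $|\nabla^kH|\le C_ke^{\mu t}$ for all $k$. Hence $f(t,\cdot)=h+O(e^{\mu t})$ in every $C^k$, where $h$ is a two-sided minimal immersion.

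Let $\varphi>0$ be the eigenfunction of $J$ for $\Lambda=\Lambda(h)$, and put $I(t)=\int u\varphi$, using the area element at time $t$. Since $u>0$ and $u_t=\Delta u+(|A|^2+n-\mu)u$, integration by parts gives
\[
I'=\big(\Lambda-\mu+O(e^{\mu t})\big)I .
\]
Thus $e^{(\mu-\Lambda)t}I$ has a positive limit as $t\to-\infty$. As $I$ is bounded, $\Lambda\ge\mu$. If $\Lambda>\mu$, then $u\to0$ in $L^1$. Since $|A|\le Cu$, this makes $h$ totally geodesic, and $\Lambda=n<\mu$, a contradiction. So $\Lambda=\mu$.

Any limit of time translates of $u$ towards $-\infty$ is a bounded eternal solution of $u_t=(J-\Lambda)u$, hence a multiple of $\varphi$. The multiple is determined by $\lim I$. Therefore
\begin{equation}\label{asym}
e^{-\mu t}H\to a\varphi\quad\text{uniformly, for some }a>0 .
\end{equation}
Since $|A|\ge cu$, the shape operator of $h$ vanishes nowhere.

(2) Lemma \ref{exist}, applied to $\pm\varphi$, gives a solution on each side, and these satisfy \eqref{ratio} because the shape operator of $h$ has no zeros. For uniqueness, take two solutions on the side of $\nu$. Integrating \eqref{asym} and translating time, we may write them as graphs $v_i=e^{\mu t}(\varphi+o(1))$, $i=1,2$. For each $s\in(0,1)$ we have $v_1(t)<v_2(t+s)$ when $t\ll0$. By the comparison principle, this persists as long as both flows are small graphs. Letting $s\to0$ gives $v_1\le v_2$ there, and symmetry gives $v_1=v_2$. Forward uniqueness of the MCF finishes the proof.
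\end{proof}

\section{Minimal tori with prescribed first eigenvalue}\label{sec:tori}

\begin{thm}\label{tori}
For every $\mu>4$ there is a minimal immersion $h$ of a torus into $S^3$, with nowhere vanishing shape operator, such that $\Lambda(h)=\mu$.
\end{thm}

The spectral description of minimal tori is due to Hitchin \cite{Hi} and Bobenko \cite{B}, and Carberry \cite{Ca} showed that such tori occur in families of arbitrarily large dimension. We need a connected family along which $\Lambda$ crosses $\mu$. Our tori will carry many weak solitons, the ``bubbletons'' of \cite{SW}. When the solitons are far apart, $\Lambda$ is close to $4$. When they are superposed, $\Lambda$ is large.

We recall how minimal surfaces arise from a real solution $\omega$ of
\begin{equation}\label{sg}
\omega_{z\bar z}+2\sinh2\omega=0
\end{equation}
on $\C$ (see \cite{Hi,B}). For $|\lambda|=1$, the system
\begin{equation}\label{lax}
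\Psi_z=\begin{pmatrix}\omega_z/2&e^{-\omega}\\ \lambda e^\omega&-\omega_z/2\end{pmatrix}\Psi,\qquad
\Psi_{\bar z}=-\begin{pmatrix}\omega_{\bar z}/2&\lambda^{-1}e^{\omega}\\ e^{-\omega}&-\omega_{\bar z}/2\end{pmatrix}\Psi
\end{equation}
has a solution $\Psi^\lambda:\C\to SU(2)$ with $\Psi^\lambda(0)=\mathrm{Id}$. The map $h=(\Psi^{-1})^{-1}\Psi^{1}$, formed from the solutions for $\lambda=-1$ and $\lambda=1$, is a minimal immersion into $SU(2)=S^3$. Its metric is $4e^{2\omega}|dz|^2$, and
\begin{equation}\label{Aomega}
|A|^2=2e^{-4\omega}.
\end{equation}
It descends to a torus if $\omega$ is doubly periodic and \eqref{lax} has trivial monodromy for $\lambda=\pm1$.

Fix distinct rational numbers $a_1,\dots,a_m>1$. Let $I=\{1,\dots,m,1',\dots,m'\}$ and $a_{j'}=-1/a_j$. The index $j$ always runs over $1,\dots,m$. Call $x\in\C^I$ \emph{real} if $x_{j'}=\bar x_j$ for all $j$. The multi-soliton tau function is
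\[
\tau(x)=\sum_{S\subset I}\ \prod_{i\in S}x_i\prod_{\{i,k\}\subset S}c^0_{ik},\qquad c^0_{ik}=\Big(\frac{a_i-a_k}{a_i+a_k}\Big)^2 .
\]
By Cauchy's determinant formula, $\tau(x)=\det(\mathrm{Id}+XK)$, where $X=\diag(2a_ix_i)$ and $K_{ik}=1/(a_i+a_k)$.

\begin{lem}\label{tau}
\begin{enumerate}
\item There is $c>0$ such that $\tau(x)\ge c\prod_{i\in I}(1+|x_i|)$ for all real $x$.
\item If along a sequence of real $x$ all but at most one of the $|x_j|$ tend to $0$ or $\infty$, then $\liminf\tau(-x)/\tau(x)\ge(\max_j a_j)^{-2}$.
\item There is a real $x^*\in(\C^*)^I$ with $\tau(-x^*)/\tau(x^*)=\prod_ja_j^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be real with nonzero entries. Define $m\times m$ matrices by
\[
W=\diag(2a_jx_j),\qquad N=W^{-1}+\Big(\frac1{a_j+a_k}\Big),\qquad Q=\Big(\frac1{a_ja_k-1}\Big).
\]
Rescaling rows and columns gives
\[
\tau(x)=|\det W|^2\det\begin{pmatrix}N&Q\\-Q&N^*\end{pmatrix}.
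\]
The matrix $Q$ is positive definite, since $Q_{jk}=\sum_{l\ge1}(a_ja_k)^{-l}$. If $Nu+Qv=0$ and $Qu=N^*v$, then $u^*Qu+v^*Qv=0$, so $u=v=0$. Hence $\tau(x)\neq0$. If some $x_j$ vanish, the same argument applies with fewer indices. As $\tau$ is real on real $x$ and $\tau(0)=1$, it is positive there.

The function $\tau(x)/\prod(1+|x_i|)$ extends continuously to the compact set where $(|x_j|,\arg x_j)\in[0,\infty]\times S^1$. At $|x_j|=\infty$ only the terms containing $x_jx_{j'}$ survive. They form a positive multiple of the tau function for $I\setminus\{j,j'\}$, evaluated at the real vector $(c^0_{ij}c^0_{ij'}x_i)$. This proves (1), and reduces (2) to the case $m=1$. In that case
\[
\tau(\pm x)=1\pm2\re x_1+s^2|x_1|^2,\qquad s=\frac{a_1^2+1}{a_1^2-1},
\]
so the quotient is at least $(s-1)/(s+1)=a_1^{-2}$.

For (3), write
\[
R(\zeta)=\prod_j\frac{\zeta-a_{j'}}{\zeta+a_j}=1+\sum_{i\in I}\frac{v_i}{\zeta+a_i},\qquad v_{j'}=0,
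\]
and put $x^*_j=x^*_{j'}=-v_j/(2a_jR(a_j))\in\R\setminus\{0\}$. Since $R(a_{j'})=0$, we have $v_i=-2a_ix_i^*R(a_i)$ for all $i\in I$. In other words, $(\mathrm{Id}+XK)v=-X(1,\dots,1)^T$. The formula for the determinant of a rank one perturbation gives
\[
R(0)=\frac{\det(\mathrm{Id}+XK')}{\det(\mathrm{Id}+XK)},\qquad K'_{ik}=K_{ik}-\frac1{a_k}=-\frac{a_i}{a_k}K_{ik}.
\]
The numerator is $\tau(-x^*)$, and $R(0)=\prod_ja_j^{-2}$.
\end{proof}

To make the solitons periodic, we open the nodes of their spectral curve. For $(b,\delta)\in\C^m\times\C^m$ near $(a,0)$, let $Y$ be the hyperelliptic curve
\[
y^2=\lambda\prod_jp_j(\lambda)\,\lambda^2\overline{p_j(1/\bar\lambda)},\qquad p_j(\lambda)=(\lambda-b_j^2)^2-\delta_j .
\]
If all $\delta_j\ne0$, then $Y$ is smooth of genus $2m$. In the coordinate $\zeta=\sqrt\lambda$, it is the sphere with short slits near the points $\pm a_i$, where the slits near $a_i$ and $-a_i$ are glued together. We use the following notation.
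\begin{enumerate}
\item[(a)] $\alpha_i$ is a small positively oriented circle around the slit near $a_i$, and $\beta_i$ runs from the slit near $-a_i$ to the slit near $a_i$. These form a canonical homology basis.
\item[(b)] $\eta_i$ are the holomorphic differentials with $\oint_{\alpha_k}\eta_i=2\pi i\delta_{ik}$, and $\Ab(P)=\int_\infty^P\eta$. The matrix $B_{ik}=\oint_{\beta_k}\eta_i$ has columns $B_k$. We put $q_i=e^{B_{ii}}$, and $c_{ik}=e^{B_{ik}}$ for $i\neq k$.
\item[(c)] $\Omega_1,\Omega_2$ are the abelian integrals, odd in $\zeta$ and with zero $\alpha$-periods, whose only poles are $\Omega_1\sim\zeta$ at $\infty$ and $\Omega_2\sim-1/\zeta$ at $0$. Their vectors of $\beta$-periods are $U,V$, and $Z(z)=Uz+V\bar z$.
\end{enumerate}
With exponentials and products of vectors taken coordinatewise, define
\[
\Theta(x)=\sum_{k\in\Z^I}\ \prod_iq_i^{k_i(k_i-1)/2}x_i^{k_i}\prod_{\{i,l\}\subset I}c_{il}^{k_ik_l},\qquad x\in(\C^*)^I .
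\]
This is Riemann's theta function with a shifted argument. It satisfies
\begin{equation}\label{quasi}
\Theta(xe^{B_i})=x_i^{-1}\Theta(x).
\end{equation}

We need two classical results.
\begin{enumerate}
\item[(A)] (Degeneration, \cite[Chapter III]{F}.) The quantities $c_{ik}$, $q_j/\delta_j$, $U$, $V$, and the values of $\Omega_1,\Omega_2,\Ab$ at $\zeta=1$ and $\zeta=\sqrt{-1}$ (along fixed paths), are smooth in $(b,\delta)$ near $(a,0)$. Moreover $q_j/\delta_j\ne0$. At $\delta=0$ we have $\Omega_1=\zeta$, $\Omega_2=-1/\zeta$, $U_j=2b_j$ and $V_j=-2/b_j$, and at $(a,0)$ we have $c_{ik}=c^0_{ik}$.
\item[(B)] (Finite-gap solutions, \cite[Chapter 4]{BBEIM}, \cite{B}.) Let $\xi\in(\C^*)^I$ and $x=\xi e^{Z(z)}$. Wherever $\Theta(\pm x)\ne0$, put
\begin{equation}\label{BA}
e^{\omega}=\frac{\Theta(-x)}{\Theta(x)},\qquad
\psi(z,P)=e^{z\Omega_1(P)+\bar z\Omega_2(P)}\,\frac{\Theta(xe^{\Ab(P)})}{\Theta(x)} .
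\end{equation}
Then $\omega$ solves \eqref{sg}, and the column vector $\big(e^{-\omega/2}\psi,\ e^{\omega/2}(\psi_z-\omega_z\psi)\big)^T$ solves \eqref{lax} with $\lambda=\lambda(P)$.
\end{enumerate}

The antiholomorphic involution $\sigma(\zeta)=-1/\bar\zeta$ of $Y$ sends $\alpha_j$ to $-\alpha_{j'}$, and sends $\beta_j$ to $\beta_{j'}$ modulo $\alpha$-cycles. Hence $\overline{\sigma^*\eta_j}=\eta_{j'}$ and $\overline{\sigma^*d\Omega_1}=d\Omega_2$. It follows that $Z(z)$ is a real vector, and that priming the indices conjugates $q_i$ and $c_{ik}$. So $\Theta$ is real on real $x$.

\begin{lem}\label{approx}
Put $\rho_j=-\log|q_j|$ and fix $s\in(0,1)$. As $(b,\delta)\to(a,0)$ with all $\delta_j\neq0$, we have $\Theta(x)/\tau(x)\to1$ uniformly on the set of real $x$ with $\big|\log|x_j|\big|\le(1-s)\rho_j$ for all $j$. For $(b,\delta)$ near $(a,0)$, the function $\Theta$ has no real zeros.
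\end{lem}

\begin{proof}
The terms of $\Theta$ with $k\in\{0,1\}^I$ have coefficients converging to those of $\tau$. On the given set, if $k_i\notin\{0,1\}$, then
\[
|q_i|^{k_i(k_i-1)/2}|x_i|^{k_i}\le|q_i|^{sk_i^2/4}(1+|x_i|).
\]
The products of the $c_{il}$ are at most $e^{C|k|^2}$. So $\Theta-\tau=o(1)\prod(1+|x_i|)$, and Lemma \ref{tau}(1) gives the first claim.

Multiplication by $e^{B_j+B_{j'}}$ preserves real vectors. It changes $\log|x_j|$ by $-\rho_j+O(1)$, and the other $\log|x_k|$, $k\leq m$, by $O(1)$. Hence any real $x$ can be moved into the above set with $s=\frac13$. By \eqref{quasi}, this multiplies $\Theta$ by a nonzero factor.
\end{proof}

The real vectors in $(\C^*)^I$ form a connected set. So for each real $\xi$, formula \eqref{BA} defines a real solution $\omega_\xi$ on all of $\C$, and hence a minimal immersion $h_\xi$.

\begin{lem}\label{close}
There are parameters $(b,\delta)$ arbitrarily close to $(a,0)$, with all $\delta_j\ne0$, and a lattice $\Z\gamma_1+\Z\gamma_2\subset\C$ under which every $h_\xi$, $\xi$ real, is periodic. Moreover, $\re Z_j(\gamma_1)=0$ and $\re Z_j(\gamma_2)=-\rho_j+O(1)$.
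\end{lem}

\begin{proof}
In this proof $i=\sqrt{-1}$, and $P_1,P_2\in Y$ are the points $\zeta=1$, $\zeta=i$. They lie over $\lambda=1$ and $\lambda=-1$. Define a real linear map $\Phi:\C\to\R^2$ and a vector $r\in\R^2$ by
\[
\Phi(\gamma)_l=\im\big(\gamma\Omega_1(P_l)+\bar\gamma\Omega_2(P_l)\big),\qquad r_l=\im\sum_{k\in I}\Ab_k(P_l),\qquad l=1,2 .
\]
At $\delta=0$ we have $\Phi(\gamma)=2(\im\gamma,\re\gamma)$. So $\Phi$ is invertible near $(a,0)$.

Choose a positive $T\in\pi\Z$ such that all $n_j=T(a_j+a_j^{-1})/\pi$ are integers, and put $\gamma_1=\Phi^{-1}(2T,0)$. At $\delta=0$ we have $\gamma_1=iT$ and $Z_j(\gamma_1)=2iT(b_j+b_j^{-1})$. Since $a_j\ne\pm1$, the implicit function theorem gives a smooth $b(\delta)$, with $b(0)=a$, solving
\begin{equation}\label{per1}
Z_j(\gamma_1)=2\pi in_j\qquad\text{for all }j .
\end{equation}

For a large integer $N$, put $\gamma_2=\Phi^{-1}(r-(0,2\pi N))$. Then $\gamma_2=-\pi N\gamma'(\delta)+\gamma''(\delta)$, where $\gamma',\gamma''$ are smooth and $\gamma'(0)=1$. In particular, $\gamma_1$ and $\gamma_2$ are independent over $\R$. We want
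\begin{equation}\label{per2}
e^{Z_j(\gamma_2)}=q_j\prod_{k\in I\setminus\{j\}}c_{jk}\qquad\text{for all }j .
\end{equation}
By (A), the right side is $\delta_j$ times a smooth nowhere zero function of $\delta$. At $\delta=0$ we have $\re Z_j(\gamma')=2(a_j-a_j^{-1})>0$. So the left side is at most $Ce^{-cN}$ in modulus on a fixed small closed polydisc. For large $N$, Brouwer's fixed point theorem therefore gives a solution $\delta$ of \eqref{per2}. It has all $\delta_j\ne0$, and it tends to $0$ as $N\to\infty$. The last claim of the lemma follows from \eqref{per1} and \eqref{per2}.

By reality, $e^{Z(\gamma_1)}=1$ and $e^{Z(\gamma_2)}=\exp\sum_{k\in I}B_k$. By \eqref{quasi}, translation by $\gamma_2$ multiplies $\Theta(x)$ by a constant times $\prod_{k\in I}x_k^{-1}$. As $|I|$ is even, $\omega_\xi$ has periods $\gamma_1$ and $\gamma_2$. Under these translations, $\psi(\cdot,P)$ is multiplied by
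\[
\exp(\gamma_1\Omega_1+\bar\gamma_1\Omega_2)(P)\quad\text{and}\quad\exp\Big(\gamma_2\Omega_1+\bar\gamma_2\Omega_2-\sum_{k\in I}\Ab_k\Big)(P).
\]
By the choice of $\gamma_1$ and $\gamma_2$, these numbers are positive at $P_1$ and $P_2$. For a dense set of real $\xi$ we have $\psi(0,P_l)\ne0$ for $l=1,2$, because a nonzero holomorphic function cannot vanish on an open set of real vectors. For such $\xi$, the monodromies of \eqref{lax} at $\lambda=\pm1$ are elements of $SU(2)$ with a positive eigenvalue, so they are trivial. By continuity, the same holds for all real $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
There is a constant $K$ such that every closed two-sided minimal surface in $S^3$ with $\Lambda\le\mu$ has $|A|^2\le K$. Otherwise, rescaling at points of maximal curvature would give a complete, two-sided, stable, non-flat minimal surface in $\R^3$, and none exists \cite{FS}.

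Choose $a_*>1$ with $2+2a_*^8<\mu$. Then choose $m$ and distinct rationals $a_j\in(1,a_*)$ with $2\prod_ja_j^8>K$. Take $(b,\delta)$ from Lemma \ref{close}, sufficiently close to $(a,0)$.

First let $\xi=x^*$. By Lemmas \ref{tau}(3) and \ref{approx}, $e^{\omega_\xi(0)}$ is close to $\prod_ja_j^{-2}$. By \eqref{Aomega}, $|A|^2>K$ at $z=0$. Hence $\Lambda(h_\xi)>\mu$.

Next let $\xi_j=\xi_{j'}=\exp(j\rho_j/(m+1))$. At a point $z=s_1\gamma_1+s_2\gamma_2$ with $s_1,s_2\in[0,1]$,
\[
\log|x_j|=\rho_j\Big(\frac j{m+1}-s_2\Big)+O(1).
\]
The bracket has modulus at most $\frac m{m+1}$, so Lemma \ref{approx} applies to $\pm x$. Its modulus is less than $\frac1{2(m+1)}$ for at most one $j$. Since all $\rho_j\to\infty$ as $\delta\to0$, Lemma \ref{tau}(2) shows that $e^{\omega_\xi}\ge a_*^{-2}$ everywhere once $\delta$ is small. Hence
\[
\Lambda(h_\xi)\le2+\max|A|^2\le2+2a_*^8<\mu .
\]

The eigenvalue $\Lambda(h_\xi)$ is continuous in $\xi$, and the real $\xi$ form a connected set. So $\Lambda(h_\xi)=\mu$ for some $\xi$. By \eqref{Aomega}, the shape operator of $h_\xi$ has no zeros.
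\end{proof}

\section{The rigidity conjectures}\label{sec:conj}

\begin{proof}[Proof of Theorem \ref{conj}]
(1) By Theorem \ref{class}, the flow converges to a minimal immersion $h$ with $|A|>0$ and $\Lambda(h)=2n$. This value of $\Lambda$ characterizes the Clifford hypersurfaces \cite{Wu,Pe}, and the argument is short in our case. By Simons' identity,
\[
J|A|=2n|A|+\frac{|\nabla A-d\log|A|\otimes A|^2}{|A|}.
\]
Integrating against the positive eigenfunction shows that the last term vanishes. By Lemma \ref{codazzi}, $|A|$ is constant, so $|A|^2=n$. By \cite{CDK}, $h$ is a covering of a minimal Clifford hypersurface. The isoparametric flows on its two sides \cite[Example 4.4]{LT} pull back to solutions on $M$ which satisfy \eqref{ratio} with $\mu=2n$. The uniqueness in Theorem \ref{class}(2) gives the claim.

(2) Apply Theorem \ref{class}(2) to the torus of Theorem \ref{tori}. The minimal isoparametric surfaces in $S^3$ have $\Lambda=2$ or $4$, so the resulting flow is not isoparametric. The values $\mu=6,8,12$ correspond to $g=3,4,6$.

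(3) Let $h:\R/4\pi\Z\to S^2$ be the doubly covered equator, with arc length $s$. Then $J=\p_s^2+1$ and $\Lambda=1$, and $\cos(s/2)$ is an eigenfunction with eigenvalue $\frac34>\frac12$. Lemma \ref{exist} gives an ancient curve shortening flow with curvature $\frac34e^{3t/4}\cos(s/2)+O(e^{3t/2})$. Rescale it to the sphere $S^2(\frac12)$, and let $k$ be the curvature of the rescaled curves.

Pull these curves back by the Hopf fibration $S^3\to S^2(\frac12)$. The resulting tori have shape operator
\[
A=\begin{pmatrix}k&\pm1\\ \pm1&0\end{pmatrix}
\]
in a frame consisting of a horizontal and a vertical vector \cite{Pi}. Their mean curvature vector is the horizontal lift of the curvature vector, so they form an ancient MCF. We have $H=k$ and
\[
\phi=|A|^2-\tfrac12H^2=2+\tfrac12k^2 .
\]
Since $k\to0$ uniformly as $t\to-\infty$, a time translation gives $2\le\phi\le2(1+\epsilon)$ for all $t\le0$. This is condition (II) with $g=n=2$. For very negative $t$ the function $H$ changes sign, so the tori are not isoparametric.
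\end{proof}

\begin{rem}
Our counterexamples are immersed surfaces, and they are not stationary. We do not decide Conjecture (II) for embedded or for minimal hypersurfaces; the minimal case is the one related to Chern's conjecture. Nor do we decide Conjecture (I) for $g\ge3$ when restricted to embedded hypersurfaces or to a fixed dimension $n\ge3$. In each fixed dimension, Theorem \ref{class} reduces Conjecture (I) to a question about minimal hypersurfaces alone: must a closed two-sided minimal hypersurface with $|A|>0$ and $\Lambda=gn$ be isoparametric?
\end{rem}

\end{document}
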